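# A NEW MASS LIMIT FOR THE LIGHTEST NEUTRALINO

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lower limit on the mass of a neutralino LSP is reconsidered in the MSSM with R-parity conservation and GUT relations. An exact inequality between the tree-level chargino and neutralino masses is proved. It holds for all $\tan\beta$ and $\mu$, and it is optimal. When it is applied to the final LEP chargino limits, with gluinos below 1.5 TeV taken as excluded by the LHC, it gives $m_\chi>87$ GeV irrespective of $m_0$. The standing limit in this model is 46–47 GeV. The dependence on the gluino input is given explicitly, and less constrained scenarios are also considered.

## 1 Introduction

### 1.1 History of the limit

In 1997, when LEP had reached 172 GeV, the searches for charginos, neutralinos and sleptons gave a lower limit of 14 GeV on the mass of the lightest neutralino $\chi$ [1]. This limit applied to the Minimal Supersymmetric Standard Model (MSSM) with unified gaugino masses, a universal sfermion mass $m_0$, and $\chi$ as the Lightest Supersymmetric Particle (LSP). It was low because of a loophole: a chargino slightly heavier than the sneutrino decays almost invisibly.

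With the complete LEP data, the limit rose to 46 GeV for DELPHI [2] and to 47 GeV for the four experiments together [3]. These are still the values quoted for this model by the Particle Data Group [4].

Higher masses have since been reached, but only under narrower hypotheses:

- Global fits of minimal supergravity [4] do not leave $\mu$ free.
- ATLAS excludes higgsino-like charginos below 126 GeV for chargino–LSP mass differences of 0.3–2 GeV [5], and CMS reaches up to 185 GeV at small mass differences [6]. Both use simplified models.
- The GAMBIT fit [7] requires the second neutralino to be heavier than about 760 GeV if the LSP is a light bino. It assumes decoupled sfermions, $M_2<1.5$ TeV and $m_\chi>62.5$ GeV.

### 1.2 Principle of the improvement

With unified gaugino masses, a gluino mass limit is a lower limit on $M_2$. The idea of combining it with the LEP results is old [8]; with Tevatron and LEP 1.5 data it gave 28 GeV [9]. It is also well known that a light LSP must be higgsino-like once the gluino is heavy [10].

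To obtain a limit valid over the whole parameter space, the mass difference $\Delta m=m_{\chi^+}-m_\chi$ must be bounded uniformly in $\mu$ and $\tan\beta$. The usual expansions in $1/M_i$ [11] are not bounds, and their parameter $|\mu|/M_1$ exceeds one half at the point where the limit is set. The exact inequalities of Ref. [12] bound $m_\chi$ from above. The optimal lower bound is derived here in closed form. This inequality and the resulting limit appear to be new.

### 1.3 Plan and cautions

The experimental inputs are listed in Section 2. The inequality is proved and applied in Section 3, and some hypotheses are relaxed in Section 4.

Experimental limits are at 95% confidence level, and $c=1$. No new data or simulations are used. As in the LEP analyses, chargino and neutralino masses are calculated at tree level. The gluino limit of 1.5 TeV is a conservative reading of published results, not the outcome of a dedicated scan of this model. The LSP limit is therefore also given for weaker inputs.

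## 2 The conventional scenario: experimental inputs

### 2.1 Constraints on charginos from LEP

The following lower limits on $m_{\chi^+}$ are used. The first three come from Table 16 of Ref. [2]. The second and third are tabulated there at the lower, least favourable end of the $\Delta m$ range.

| | $\Delta m$ (GeV) | Limit (GeV) | Conditions |
|---|---|---|---|
| (a) | above 10 | 102.7 | $m_{\tilde\nu}>1$ TeV [2] |
| (b) | 5 to 10 | 101.7 | $m_{\tilde\nu}>1$ TeV [2] |
| (c) | 3 to 5 | 97.1 | $m_{\tilde\nu}>m_{\chi^+}$ [2] |
| (d) | below 3 | 92.4 | higgsino region, LEP combination [3] |
| (e) | above 3 | 94 | any $m_0$, $\tan\beta\le40$ [2, 4] |

With GUT relations, case (d) arises only in the higgsino region at very large $M_2$, where all sfermions are heavy [13]. In addition, the Z width excludes charginos below 45 GeV however they decay [1].

### 2.2 Constraints on gluinos from the LHC

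For a light LSP, CMS excludes gluinos up to 2.0–2.3 TeV, depending on the decay mode [14]. ATLAS reaches 2.0 TeV for two-step cascades [15]. In the spectra with competing decay modes studied in Ref. [16], the limits from jets and missing energy remain at or above 2.0 TeV.

More general spectra have been studied with less data. Almost all models with light higgsinos and a gluino below 1 TeV were excluded at 8 TeV [17]. In a sample of about 180,000 points of the 19-parameter MSSM, preselected by non-collider constraints, 14 fb$^{-1}$ at 13 TeV left no gluino below 790 GeV. For $m_\chi\le50$ GeV, none was left below 1.45 TeV [18].

The reference input adopted here, for $m_\chi<90$ GeV, is

$$m_{\tilde g}>1.5\ \text{TeV}.\tag{1}$$

At this mass, the pair production cross section is about fifteen times larger than at 2 TeV [19].

## 3 The conventional scenario: interpretation

### 3.1 Theoretical framework

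The model is that of the LEP analyses. The parameters $M_2>0$, $\mu$ (real) and $m_0$ are free, and $1\le\tan\beta\le40$. Squarks are heavier than the chargino, but not so heavy that the gluino becomes long-lived. Stau mixing is allowed, with $|A_\tau|\le5$ TeV. The numerical values used are $\tan^2\theta_W=0.30$ and $w\equiv m_W^2=6464$ GeV$^2$.

The GUT relations are taken as

$$M_1=\tfrac53\tan^2\theta_W\,M_2=\tfrac12M_2,\qquad m_{\tilde g}\le3.5\,M_2.\tag{2}$$

The factor 3.5 is $\alpha_3/\alpha_2$ at the Z mass. This ratio falls to about 2.6 at 1.5 TeV, so that (2) leaves more than 30% for corrections to the gluino mass. From (1) and (2), $M_2>428$ GeV.

The slepton masses are given by the usual renormalization group solutions:

$$\begin{aligned}
m_{\tilde\nu}^2&=m_0^2+0.77M_2^2+0.50\,m_Z^2\cos2\beta,\\
m_L^2&=m_0^2+0.77M_2^2-0.27\,m_Z^2\cos2\beta,\\
m_R^2&=m_0^2+0.22M_2^2-0.23\,m_Z^2\cos2\beta.
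\end{aligned}\tag{3}$$

The chargino and neutralino masses are the singular values of

$$X=\begin{pmatrix}M_2&\sqrt2m_W\sin\beta\\ \sqrt2m_W\cos\beta&\mu\end{pmatrix},\qquad
Y=\begin{pmatrix}\mathrm{diag}(M_1,M_2)&kh^T\\ hk^T&\mu R\end{pmatrix},$$

where

$$k=m_W\begin{pmatrix}-\tan\theta_W\\1\end{pmatrix},\qquad
h=\begin{pmatrix}\cos\beta\\-\sin\beta\end{pmatrix},\qquad
R=\begin{pmatrix}0&-1\\-1&0\end{pmatrix}.$$

These satisfy $R^2=1$, $h^Th=1$ and $h^TRh=\sin2\beta$.

### 3.2 An exact relation between chargino and neutralino masses

In this subsection, $M_1$ and $M_2$ are any positive numbers, $\tan\beta$ is arbitrary and $\mu$ may be complex. For $m<\min(M_1,M_2)$, define the positive and increasing function

$$G(m)=\frac{w\tan^2\theta_W}{M_1-m}+\frac{w}{M_2-m}.$$

*Suppose that $m_{\chi^+}\ge x$ for some $x$ with $0<x<M_2$, and that $m_\chi<\min(M_1,M_2)$. Then at least one of the following inequalities holds:*

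$$m_\chi\ \ge\ x_-\equiv x-\frac{w}{M_2+x},\tag{4a}$$

$$m_\chi+G(m_\chi)\ \ge\ x_+\equiv x+\frac{w}{M_2-x}.\tag{4b}$$

For the proof, $\mu$ and $\tan\beta$ are represented by a single point of a plane,

$$P=\left(\xi,\sqrt{|\mu|^2-\xi^2}\right),\qquad \xi=\sin2\beta\ \mathrm{Re}\,\mu.$$

Let $D[c_1,c_2]$ be the closed disc which has as a diameter the segment of the first axis between $c_1$ and $c_2$. The point $P$ belongs to this disc if and only if

$$\Pi(c_1,c_2)\equiv|\mu|^2-(c_1+c_2)\,\xi+c_1c_2\le0,$$

with strict inequality in the interior. It will be shown that a heavy chargino keeps $P$ out of one such disc, while a light neutralino confines it to another.

**Charginos.** Both eigenvalues of $X^\dagger X$ are at least $x^2$, so that

$$0\le\det(X^\dagger X-x^2)=(M_2^2-x^2)(|\mu|^2-x^2)-2w(x^2+M_2\xi)+w^2\sin^22\beta.$$

Set $a=w/(M_2^2-x^2)$. Then $x_+-x_-=2aM_2$ and $x_+x_-=x^2(1+2a)-aw$. Division by $M_2^2-x^2$ gives

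$$\Pi(-x_-,x_+)\ge aw\cos^22\beta\ge0.\tag{5}$$

Hence $P$ is not in the interior of $D[-x_-,x_+]$.

**Neutralinos.** Write $m=m_\chi$ and $G_\pm=G(\pm m)$, so that $0<G_-\le G_+$. Since $Y$ is symmetric, the Takagi factorization provides a vector $z\ne0$ with $Yz=m\bar z$. Let $b$ and $v$ be its gaugino and higgsino parts, and let $\eta=h^Tv$.

The gaugino rows read $M_ib_i+k_i\eta=m\bar b_i$. Their solution is

$$\mathrm{Re}\,b_i=-\frac{k_i\,\mathrm{Re}\,\eta}{M_i-m},\qquad
\mathrm{Im}\,b_i=-\frac{k_i\,\mathrm{Im}\,\eta}{M_i+m}.$$

Thus $k^Tb=-q$, where $q=q_1+iq_2$ with $q_1=G_+\mathrm{Re}\,\eta$ and $q_2=G_-\mathrm{Im}\,\eta$.

The higgsino rows become $\mu Rv=m\bar v+qh$. Multiplying this equation by $\bar\mu R$ and using its complex conjugate gives

$$(|\mu|^2-m^2)\,v=m\bar q\,h+\bar\mu q\,Rh.\tag{6}$$

If $\eta=0$, then $q=0$ and $b=0$, so that $v\neq0$ and $|\mu|=m$. In that case $P\in D[-m,m]$.

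If $\eta\ne0$, multiply (6) by $\bar q\,h^T$ and take the real part:

$$(|\mu|^2-m^2)\left(\frac{q_1^2}{G_+}+\frac{q_2^2}{G_-}\right)=m(q_1^2-q_2^2)+\xi(q_1^2+q_2^2).$$

This can be rewritten as

$$\frac{q_1^2}{G_+}\,\Pi(-m,\,m+G_+)+\frac{q_2^2}{G_-}\,\Pi(m,\,G_--m)=0.$$

Since $q\neq0$, the two values of $\Pi$ cannot both be positive. Hence $P$ lies in $D[-m,m+G_+]$ or in $D[m,G_--m]$.

Discs with nested diameters are nested, and the points $\pm m$ and $G_--m$ all lie between $-m$ and $m+G_+$. In every case, therefore,

$$P\in D[-m,\ m+G(m)].\tag{7}$$

**Comparison.** If (4a) and (4b) both failed, the diameter of the disc (7) would lie strictly between $-x_-$ and $x_+$. The point $P$ would then be interior to $D[-x_-,x_+]$, which contradicts (5). This completes the proof.

**Optimality.** Take $\tan\beta=1$ and real $\mu$. The eigenvalues $y$ of $X$ obey $(M_2-y)(\mu-y)=w$. The matrix $Y$ has the eigenvalue $-\mu$, and every root of $y+G(y)=\mu$ is also an eigenvalue.

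- For $\mu=-x_-$, the lighter chargino has mass $x$ and a neutralino has mass $|x_-|$.
- For $\mu=x_+$, the lighter chargino again has mass $x$ and an eigenvalue of $Y$ saturates (4b).

Whenever the lower bound on $m_\chi$ given by (4) is positive, it is therefore attained.

### 3.3 Influence of the sfermions

The limits (a) and (b) were quoted for $m_{\tilde\nu}>1$ TeV and must be extended down to $m_0=0$. Only points with $M_2>428$ GeV, $m_\chi<90$ GeV and $m_{\chi^+}<103$ GeV need to be considered.

**Masses.** Equation (3) gives $m_{\tilde\nu}>365$ GeV, $m_L>375$ GeV and $m_R>200$ GeV. From (7), $|\mu|\le m_\chi+G(m_\chi)<125$ GeV, so that $|A_\tau-\mu\tan\beta|<10$ TeV. The lighter stau then satisfies

$$m_{\tilde\tau}^2\ge m_R^2-\frac{m_\tau^2(A_\tau-\mu\tan\beta)^2}{m_L^2-m_R^2}>(190\ \text{GeV})^2.$$

No two-body chargino decay to a sfermion is open. This removes the sneutrino loophole of Ref. [1], together with its analogue for staus, and the limit (c) applies as it stands.

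**Wino content.** Let $r$ and $l$ be unit vectors with $Xr=m_{\chi^+}l$ and $X^\dagger l=m_{\chi^+}r$. Eliminating $l_1$ between the first rows gives

$$(M_2^2-m_{\chi^+}^2)\,r_1=-\sqrt2m_W\,(M_2\sin\beta\ r_2+m_{\chi^+}\cos\beta\ l_2),$$

and similarly for $l_1$. By the Cauchy–Schwarz inequality, the wino fraction $f$ of either chirality obeys

$$f\le\frac{2w\,(M_2^2+m_{\chi^+}^2)}{(M_2^2-m_{\chi^+}^2)^2}<0.085.$$

**Production.** Let $\kappa$ be the chargino velocity. For left-handed electrons, the differential cross section is proportional to [20]

$$\kappa\left[Q_{LL}^2(1+\kappa\cos\theta)^2+Q_{LR}^2(1-\kappa\cos\theta)^2+2(1-\kappa^2)Q_{LL}Q_{LR}\right],$$

with $Q_{LL}>0$. The right-handed contribution has the same form. The sneutrino enters only through

$$Q_{LR}=1+\frac{s}{s-m_Z^2}\,\frac{(\frac12-s_W^2)(\frac12-s_W^2+\frac f2)}{s_W^2c_W^2}-\frac{f}{2s_W^2}\,\frac{s}{m_{\tilde\nu}^2-t},$$

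where $s_W=\sin\theta_W$, $c_W=\cos\theta_W$ and $t<0$.

The first two terms add up to more than 1.40. For $\sqrt s\le209$ GeV, the last one is smaller than 0.061 in magnitude. At every angle, the cross section therefore retains at least a fraction $(1-0.061/1.40)^2>0.91$ of its value for a decoupled sneutrino.

This loss is compensated by a small change of mass. At fixed couplings, the $s$ channel cross section grows at least as fast as $\kappa(3-\kappa^2)$. At 209 GeV, this factor increases by 17% when the mass is lowered from 102.7 to 102.0 GeV, and by 18% from 101.7 to 100.5 GeV. The increase is larger at lower energies. With the selection efficiency at fixed $\Delta m$ treated as constant over these shifts, the limits

$$m_{\chi^+}>102.0\ \text{GeV in case (a)},\qquad m_{\chi^+}>100.5\ \text{GeV in case (b)}\tag{8}$$

hold for any $m_0$, with 6% of the signal to spare.

**Decays.** This margin exceeds the estimated effect of virtual sfermions on the branching ratios. Relative to W exchange, left sfermion exchange is suppressed by $m_W^2/m_{\tilde f}^2<0.05$ and further by the gaugino admixtures. Stau exchange through the Yukawa coupling has a relative amplitude of order $m_\tau^2\tan^2\beta/2m_{\tilde\tau}^2<0.1$, in a channel which carries about one ninth of the width. Both change the branching ratios at the percent level.

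### 3.4 Mass limit for the LSP

Points with $M_2\le428$ GeV are excluded by (1). The others are classified according to $\Delta m$.

For $\Delta m\le10$ GeV, the limits (d), (c) and (8) give directly

$$m_\chi>\min(92.4-3,\ \ 97.1-5,\ \ 100.5-10)\ \text{GeV}=89.4\ \text{GeV}.$$

For $\Delta m>10$ GeV, the result (4) applies with $x=102$ GeV. Suppose that $m_\chi\le87$ GeV. Then (4a) fails, since $x_->89.8$ GeV.

The inequality (4b) must therefore hold. Its left-hand side increases with the neutralino mass, so it must also hold at $m=87$ GeV. With (2), it is equivalent to

$$F(m)\equiv(x-m)(M_2-2m)(1+\epsilon)\ \le\ 0.6\,w=3878\ \text{GeV}^2,\tag{9}$$

where $\epsilon=w/[(M_2-x)(M_2-m)]$. At $M_2=428$ GeV, however, $F(87)=15\times254\times1.058\simeq4030$ GeV$^2$.

Larger values of $M_2$ only increase $F$. Indeed, for $x/2\le m<x$ and $\epsilon<1$,

$$\frac1{x-m}\frac{\partial F}{\partial M_2}=1+\epsilon-\epsilon\left(\frac{M_2-2m}{M_2-x}+\frac{M_2-2m}{M_2-m}\right)\ge1-\epsilon>0.$$

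Thus (9) fails for all allowed $M_2$, and the supposition is false. In the model of Section 3.1, with the inputs of Section 2,

$$\boxed{m_\chi>87\ \text{GeV}}$$

for all $M_2$, $\mu$, $m_0$ and $\tan\beta$. Each point is tested by a single limit, selected by its values of $M_2$ and $\Delta m$, so the confidence level is not diluted. No Higgs boson or cosmological constraint is involved.

The same calculation is repeated below for other gluino inputs, with masses in GeV. The first two rows use the limit (e), which needs no correction for light sfermions. In each row, $x_-$ exceeds the quoted limit and $F$ violates (9).

| $m_{\tilde g}>$ | $M_2>$ | $x$ | $x_-$ | $F$ at the limit (GeV$^2$) | $m_\chi>$ |
|---|---|---|---|---|---|
| 790 | 225 | 94 | 73.7 | 4000 | 63 |
| 1000 | 285 | 94 | 76.9 | 4030 | 70 |
| 1500 | 428 | 102 | 89.8 | 4030 | **87** |
| 2000 | 571 | 102 | 92.4 | 5260 | 89 |

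Even the first row, whose gluino limit was obtained in Ref. [18] without any condition on the LSP mass, exceeds the LEP result by 16 GeV. In the last row the limit is set by case (d), so that still stronger gluino limits would not raise it.

If the combination (d) is replaced by the 88 GeV published by ALEPH alone [13], the main result becomes 85 GeV. A 5% reduction of $M_1/M_2$ lowers the bound from (4b) by about 1.2 GeV. Radiative corrections to the masses are not included, as in the LEP limit, for which the theoretical uncertainty was estimated at about 2 GeV [21].

## 4 Less constrained scenarios

### 4.1 Arbitrary sfermion masses

Without scalar mass universality, the sneutrino loophole reopens and only the Z width limit, $x=45$ GeV, can be used.

For so light an LSP, the general gluino limit of 1.45 TeV [18] is the relevant one, and (2) gives $M_2>414$ GeV. Then $x_->30.9$ GeV, while $F(30)>15\times354$ GeV$^2$ violates (9). Hence $m_\chi>30$ GeV, with no hypothesis on how charginos and heavier neutralinos decay at LEP.

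### 4.2 Non-unified gaugino masses

Section 3.2 does not use the GUT relations. For $m_\chi<x$, the inequality (4b) implies $x-m_\chi\le w\tan^2\theta_W/(M_1-m_\chi)$. Taking $x=m_{\chi^+}$ gives

$$m_{\chi^+}-m_\chi\le\max\left(\frac{m_W^2}{M_2+m_{\chi^+}},\ \frac{m_W^2\tan^2\theta_W}{M_1-m_\chi}\right).$$

This holds whenever $m_{\chi^+}<M_2$ and $m_\chi<M_1$, for any $\tan\beta$ and any phase of $\mu$.

For instance, a chargino limit of 102 GeV implies $m_\chi>86$ GeV for all $M_1\ge214$ GeV and $M_2\ge428$ GeV, whatever their ratio.

## 5 Outlook

Further progress depends on the LHC higgsino searches, which have not been used here. The ATLAS limit of 126 GeV [5] assumes $m_{\chi'}-m_\chi=2\Delta m$ and, in the lepton channel, a 100% branching ratio for $\chi'\to\chi Z^*$. In the present model, at large $M_2$ [11],

$$m_{\chi'}-m_\chi\simeq\frac{8w}{5M_2},\qquad
\Delta m\simeq\frac{(4-\mathrm{sign}\,\mu\ \sin2\beta)\,w}{5M_2}+0.3\ \text{GeV},$$

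where the last term is radiative. At $\Delta m=1.2$ GeV, the neutral splitting can thus be about 1.4 GeV instead of 2.4 GeV, and the decay $\chi'\to\chi\gamma$ competes with the leptonic one. Transferring that limit therefore requires a detector-level study.

Should a chargino limit of 126 GeV be established for all $\Delta m$ in the full model, the inequality (4) would turn it into an LSP mass limit of 108 GeV.
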